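\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Kh}{\mathrm{Kh}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\setlist[enumerate]{leftmargin=*,label=\textnormal{(\roman*)}}

\begin{document}

\title[Sharp thresholds for representable sumsets]{Sharp thresholds for \texorpdfstring{$t$}{t}-representable sumsets in \texorpdfstring{$\Z^d$}{Z\^{}d}}
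\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $A\subseteq \Z^d$ be a finite set whose convex hull has normalized volume $V$, and let $(hA)^{(t)}$ consist of the points having at least $t$ representations as an unordered sum of $h$ elements of $A$. We prove that $(hA)^{(t)}$ is ``structured'', and that its size is a polynomial in $h$, for
 \[ h\geq \Big(\frac t4+O(d^4)\Big)V \qquad\text{and}\qquad h\geq \big(t+O(d^4)\big)V \]
 respectively. The constants $\frac14$ and $1$ are best possible for every $d\geq 2$. We also find how the structure threshold of each individual set grows with $t$. Either $A$ is a bipyramid and $(hA)^{(t)}$ is always structured, or the growth exponent is exactly $1/\ell$, where $\ell$ is the least positive number of independent affine relations on a face of $A$.
\end{abstract}
\maketitle

\section{Introduction}
Let $A\subseteq\Z^d$ be a finite set. We assume throughout, as we may after an affine change of coordinates, that $A-A$ generates $\Z^d$. We also assume that $|A|\geq d+2$, since otherwise all representations are unique. For integers $h,t\geq 1$, put
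\[ r_{A,h}(y):=\#\bigg\{(k_a)\in\Z_{\geq 0}^A ~\bigg|~ \sum_{a\in A}k_a a=y,\ \sum_{a\in A}k_a=h\bigg\} \]
and $(hA)^{(t)}:=\{y\in\Z^d \mid r_{A,h}(y)\geq t\}$, so that $(hA)^{(1)}$ is the usual sumset $hA$. Let $\cH(A)$ be the convex hull of $A$, let $\ex(\cH(A))$ be its set of vertices, and let
\[ V=V(A):=d!\,\mathrm{vol}(\cH(A)). \]

For a vertex $v$, the \emph{$t$-exceptional set} $\mathcal{E}_t(v-A)$ consists of the lattice points in the cone generated by $v-A$ which belong to none of the sets $(h(v-A))^{(t)}$. One says that $(hA)^{(t)}$ is \emph{structured} if these sets account for all the missing points:
\begin{equation}\label{str}
 (hA)^{(t)}=\big(h\cH(A)\cap\Z^d\big)\setminus\bigcup_{v\,\in\,\ex(\cH(A))}\big(hv-\mathcal{E}_t(v-A)\big).
\end{equation}
Let $h_t(A)$ be the least positive integer from which on \eqref{str} holds, and let $h_t^{\Kh}(A)$ be the least positive integer from which on $|(hA)^{(t)}|$ agrees with a polynomial in $h$.

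For $t=1$, the finiteness of $h_1^{\Kh}$ is Khovanskii's theorem \cite{kho}. The finiteness of $h_1$ is due to Nathanson \cite{nat1} for $d=1$ and to Granville--Shakan \cite{gs} in general. Granville--Walker \cite{gw} found the sharp bound on $h_1$ for $d=1$, Curran--Goldmakher \cite{cg} bounded both thresholds by $(d+1)V$ when $\cH(A)$ is a simplex, and Granville--Shakan--Walker \cite{gshw} gave the first effective bounds for arbitrary $A$. These were improved to $h_1^{\Kh}\leq |A|^2V$ and $h_1\leq (d+1)(|\ex(\cH(A))|-d)V^2$ by Granville--Smith--Walker \cite{gsmw}. It is speculated in \cite{gshw} that both thresholds are at most $V$.

\subsection{The dependence on \texorpdfstring{$t$}{t}}
For general $t$, explicit bounds are known in dimension one. Following Nathanson \cite{nat2} and Yang--Zhou \cite{yz}, T\'afula \cite{taf} showed that $A=\{0<a_1<\cdots<a_\ell<m\}$ satisfies
\begin{equation}\label{taf}
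 h_t(A)\leq (1+o(1))\,\frac1e\, m\ell t^{1/\ell}
\end{equation}
as $\ell,t^{1/\ell}\to\infty$, and that this is asymptotically sharp. He also proved that $h_t$ and $h_t^{\Kh}$ are finite in every dimension, with bounds involving constants supplied by Dickson's lemma. We know of no explicit general bound in the literature for $d,t\geq 2$. Our first result gives one whose dependence on both $t$ and $V$ is optimal.

\begin{thm}\label{MT1}
 The set $(hA)^{(t)}$ is structured as in \eqref{str} for every
 \[ h\geq\Big(\frac t4+200(d+1)^4\Big)V, \]
 and $|(hA)^{(t)}|$ agrees with a polynomial in $h$ for every
 \[ h\geq\big(t+200(d+1)^4\big)V. \]
\end{thm}

Combined with the examples in Section \ref{secex}, this shows that for all $d\geq 2$ and $t\geq 1$,
\begin{equation}\label{sup}
 \sup_{A\subseteq\Z^d}\frac{h_t(A)}{V(A)}=\frac t4+O(d^4),\qquad \sup_{A\subseteq\Z^d}\frac{h_t^{\Kh}(A)}{V(A)}=t+O(d^4).
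\end{equation}

\begin{xrem}[Case $t=1$]
 For bounded $t$, Theorem \ref{MT1} has the order of magnitude predicted in \cite{gshw}, but with a constant depending on $d$. We do not prove the exact inequalities $h_1,h_1^{\Kh}\leq V$.
\end{xrem}

\subsection{The exponent of a given set}
Most sets stabilize much earlier than the extremal ones. By a \emph{face} of $A$ we mean the intersection of $A$ with a face of $\cH(A)$, allowing $\varnothing$ and $A$ itself. A face $F$ carries $\ell(F):=|F|-\dim F-1$ independent affine relations. Define
\[ \ell=\ell_A:=\min\{\ell(F) \mid F\text{ is a face of }A,\ \ell(F)\geq 1\}. \]
If every proper face is affinely independent then $\ell=|A|-d-1$. In particular, for $d=1$ this is the $\ell$ of \eqref{taf}, and $V=m$.

\begin{thm}\label{MT2}
 Let $R\geq 0$ be the least integer with $\binom{R+\ell}{\ell}\geq t$. Then $(hA)^{(t)}$ is structured, and $|(hA)^{(t)}|$ agrees with a polynomial in $h$, for every
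 \[ h\geq (d+1)\big(\sqrt R+6(d+1)^{3/2}\big)^2\,V. \]
\end{thm}

Since $R\leq(\ell!\,t)^{1/\ell}$, for fixed $d$ and $\ell\to\infty$ both thresholds are at most
\[ (1+o(1))\,\frac{d+1}{e}\,V\ell t^{1/\ell}. \]
This extends \eqref{taf} to every dimension. The bound for $h_t$ is sharp up to the factor $d+1$ (Proposition \ref{ex3}), and that factor cannot simply be removed (Remark \ref{ex4}).

The exponent $1/\ell$ is in fact correct for every set, apart from one family. Call $A$ a \emph{bipyramid} if some hyperplane has at most one point of $A$ strictly on each side; this includes pyramids.

\begin{thm}\label{MT3}
 If $A$ is a bipyramid, then $(hA)^{(t)}$ is structured for all $h,t\geq 1$. Otherwise,
 \[ \max_{s\leq t}h_s(A)\asymp_A t^{1/\ell}. \]
\end{thm}

For $d=1$ the bipyramids are the sets with three elements, which were shown to be always structured in \cite{gs} for $t=1$ and in \cite{taf} for all $t$.

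\subsection{Method}
The representations of a point are the lattice points of a polytope. Our main estimate, Proposition \ref{diam}, says that if this polytope has at least one but fewer than $\binom{R+\ell}{\ell}$ lattice points, then its diameter is at most about $RV$. Lower bounds for the number of representations were previously available well inside the relevant cone (Aliev--Henk--Linke \cite{ahl}, Aliev--De Loera--Louveaux \cite{adl}). Here we need them up to the boundary, where the count depends on the nearby faces. The constant $\frac14$ comes from a trade-off: the more of the volume a single relation takes up, the more parallel families of representations a counterexample to \eqref{str} must have (Proposition \ref{quarter}).

Several tools are borrowed. Decomposition into circuits is used as in Cook--Gerards--Schrijver--Tardos \cite{cgst}, Sturmfels \cite[Chapter 4]{stu} and \cite{gsmw}. Lemma \ref{deep} uses Gomory's group argument \cite{gom} with a basis of maximal weighted determinant; compare Gribanov--Malyshev--Pardalos \cite{gmp}. Generating functions over simplicial cones were applied to sumsets in \cite{cg}.

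\section{Relations and circuits}
Put $D:=d+1\geq 2$. From now on we identify $a\in A$ with $(a,1)\in\Z^D$, so that $\Z A=\Z^D$. The last coordinate of $p\in\R^D$ is its \emph{degree} $\deg p$. We write $p\succeq p'$ if $p-p'\in\cone(A)$. For $x\in\R^A$, let $x^+$ and $x^-$ be its positive and negative parts, let $\norm{x}$ be its sup norm, and let $x(B):=\sum_{a\in B}x_a$. Define
\[ \pi(x):=\sum_{a\in A}x_aa,\qquad K(p):=\{x\in\R^A_{\geq 0}\mid \pi(x)=p\},\qquad r(p):=|K(p)\cap\Z^A|. \]
The lattice points of $K(p)$ are the \emph{representations} of $p$, and $r(y,h)=r_{A,h}(y)$. If $F$ is a face and $p\in\cone(F)$, then all points of $K(p)$ are supported on $F$.

A \emph{relation} is an element $z$ of $\cL:=\ker\pi$. It satisfies $\norm{z^+}_1=\norm{z^-}_1$. Volumes are normalized, so that a basis $\sigma\subseteq A$ of $\R^D$ spans a simplex of volume $|\det\sigma|$. For $a\in A\setminus\sigma$, let $z=z(\sigma,a)$ be the relation supported on $\sigma\cup\{a\}$ with $z_a=|\det\sigma|$. By Cramer's rule, $|z_i|$ is the volume of the simplex obtained by omitting $i$ from $\sigma\cup\{a\}$. The simplices with $z_i>0$ triangulate $\cH(\sigma\cup\{a\})$, so
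\begin{equation}\label{cramer}
 \norm{z(\sigma,a)^{\pm}}_1=\text{volume of }\cH(\sigma\cup\{a\})\leq V.
\end{equation}

A \emph{circuit} is a primitive integer relation $c\neq 0$ of minimal support. We put
\[ q_c:=\pi(c^+)=\pi(c^-),\qquad \deg c:=\deg q_c=\norm{c^+}_1. \]
Some $z(\sigma,a)$ is an integer multiple of $c$, so $\norm c\leq\deg c\leq V$.

A vector $w$ is \emph{conformal} to $z$ if $w_az_a>0$ whenever $w_a\neq0$. We use the standard fact that an element $z$ of a linear subspace of $\R^n$ is a sum of at most $|\supp z|$ vectors of that subspace, each of minimal support and conformal to $z$ (see \cite{roc}).

\begin{lem}\label{conf}
 Let $x,y\in K(p)$, and write $y-x=\sum\lambda_cc$ with $\lambda_c>0$ and circuits $c$ conformal to $y-x$.
 \begin{enumerate}
  \item We have $\sum\lambda_cc^-\leq x$, and adding any subsum of $\sum\lambda_cc$ to $x$ gives a point of $K(p)$.
  \item Given weights $\omega_c\geq0$, there are $\lambda'_c\geq 0$, at most $D$ of them non-zero, such that $p\succeq\sum\lambda'_cq_c$ and $\sum\lambda'_c\omega_c\geq\sum\lambda_c\omega_c$.
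 \end{enumerate}
\end{lem}
\begin{proof}
 Part (i) holds because $\sum\lambda_cc^-=(y-x)^-\leq x$. It gives $p\succeq\sum\lambda_cq_c$. For (ii), maximize $\sum\lambda_c'\omega_c$ at a vertex of the polytope $\{\lambda'\geq0\mid\sum\lambda'_cq_c=\sum\lambda_cq_c\}$, which is defined by $D$ equations.
\end{proof}

\begin{lem}\label{lever}
 Let $F$ be a face, let $\sigma\subseteq F$ be a basis of its linear span, and let $z$ be a relation supported on $F$. Then
 \[ [\Z F:\Z\sigma]\cdot\norm z\leq V\sum_{a\in F\setminus\sigma}|z_a|. \]
\end{lem}
\begin{proof}
 Extend $\sigma$ to a basis $\sigma'\subseteq A$ of $\R^D$. Then $\Z F/\Z\sigma$ embeds in $\Z^D/\Z\sigma'$, so $[\Z F:\Z\sigma]\leq V$. This settles the coordinates of $z$ outside $\sigma$. The same bound holds for every basis in $F$, so by Cramer's rule the coefficients of any $a\in F$ with respect to $\sigma$ are at most $V/[\Z F:\Z\sigma]$ in absolute value. This settles the coordinates in $\sigma$.
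\end{proof}

\subsection{Lines parallel to a circuit}\label{sslines}
Fix a circuit $c$. Let $Z$ be its support, let $Z^\pm:=\supp c^\pm$, choose $i_0\in Z$ with $|c_{i_0}|=\norm c$, and put
\[ T_c:=\frac{V}{\norm c}\geq1,\qquad \cL_c:=\{z\in\cL\mid z_{i_0}=0\},\qquad \Gamma_c:=\cL_c\cap(\Z^A+\R c). \]
Then $\cL=\cL_c\oplus\R c$, and an element of $\cL_c$ is determined by its coordinates outside $Z$.

\begin{lem}\label{trans}
 Every $z\in\cL_c$ is a positive combination of at most $|\supp z\setminus Z|$ non-zero vectors $w\in\Gamma_c$, each of which is conformal to $z$ outside $Z$ and satisfies $\norm{w^-}_1\leq T_c$.
\end{lem}
\begin{proof}
 View $\cL_c$ as a subspace of $\R^{A\setminus Z}$. It suffices to show that a vector $w$ of minimal support $S\subseteq A\setminus Z$ can be rescaled as required. Pick $j\in S$. By minimality, $(Z\cup S)\setminus\{i_0,j\}$ is independent. Extend it to a basis $\sigma\subseteq A$, so that $w$ is proportional to $z(\sigma,j)$.

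 The group $\Z^D/\Z\sigma$ has order $\delta:=|\det\sigma|$, and $i_0$ has order $\norm c$ in it because $c$ is primitive. Thus $\Z(\sigma\cup\{i_0\})$ has index $\delta/\norm c$, and there is an integer relation on $\sigma\cup\{i_0,j\}$ with $j$-th coordinate $\delta/\norm c$. It differs from $z(\sigma,j)/\norm c$ by a multiple of $c$. Hence $\pm z(\sigma,j)/\norm c\in\Gamma_c$, and \eqref{cramer} gives the bound.
\end{proof}

For $x\in\R^A$, define
\[ L_c(x):=\min_{i\in Z^+}\frac{x_i}{|c_i|}+\min_{j\in Z^-}\frac{x_j}{|c_j|}. \]
This is constant on $x+\R c$, and
\begin{equation}\label{chord}
 L_c(x+w)\geq L_c(x)-\norm{w^-}_1 .
\end{equation}
If $x\geq 0$ outside $Z$, then $\{\theta\in\R\mid x+\theta c\geq0\}$ is a closed interval of length $L_c(x)$, or is empty when $L_c(x)<0$. If moreover $x+\R c$ contains an integer point, then it contains at least $\lfloor L_c(x)\rfloor$ representations of $\pi(x)$.

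\section{Finding one representation}
Let $F$ be a face and let $M>0$. We say that $p\in\cone(F)$ is \emph{$M$-deep in $F$} if, for every proper subset $B\subsetneq F$ having the same linear span as $F$,
\[ \max_{x\in K(p)}x(F\setminus B)\geq M\,[\Z F:\Z B]. \]
The condition is vacuous if $F$ is independent. If $p$ is $M$-deep in $F$, and $p'\succeq\eta p$ lies in the span of $F$ for some $\eta>0$, then $p'$ is $\eta M$-deep in $F$.

\begin{lem}\label{deep}
 If $p\in\Z F$ is $2D^2$-deep in $F$, then $r(p)\geq1$.
\end{lem}
\begin{proof}
 Put $M=2D^2$. If some $a\in F$ is not in the span of $F\setminus\{a\}$, then $x_a$ is a constant integer on $K(p)$, and we may replace $F$ and $p$ by $F\setminus\{a\}$ and $p-x_aa$. So assume that there is no such $a$, and that $F\neq\varnothing$. Taking $B=F\setminus\{a\}$, we see that $m_a:=\max_{x\in K(p)}x_a\geq M$ for all $a\in F$.

 We claim that
 \begin{equation}\label{auer}
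  \sum_{a\in F}\frac{x_a}{m_a}\leq D\qquad(x\in K(p)).
 \end{equation}
 Equip the span of $F$ with the norm whose unit ball is $\{y\mid p\succeq y\succeq -p\}$. Then $a$ has norm $1/m_a$. By Auerbach's lemma, there are at most $D$ linear functionals $f_k$ of norm $1$ such that every $y$ has norm at most $\sum_k|f_k(y)|$. With suitable signs, $\sum_ax_a|f_k(a)|=f_k(\sum_a\pm x_aa)\leq1$. Summing over $k$ gives \eqref{auer}.

 Choose a basis $\sigma\subseteq F$ for which the vectors $m_i\,i$ ($i\in\sigma$) have the largest absolute determinant. By Cramer's rule,
 \begin{equation}\label{maxvol}
  a=\sum_{i\in\sigma}\theta_{ia}\,i\quad\text{with}\quad|\theta_{ia}|\leq m_i/m_a\qquad(a\in F).
 \end{equation}
 List $F\setminus\sigma$ as $a_1,\ldots,a_n$ with $m_{a_1}\geq\cdots\geq m_{a_n}$. Let $B_j:=\sigma\cup\{a_1,\ldots,a_j\}$ and $\iota_j:=[\Z F:\Z B_j]$. Depth with respect to $B_{j-1}$, together with \eqref{auer}, gives $m_{a_j}\geq M\iota_{j-1}/D$. Every class of $\Z F/\Z\sigma$ contains a sum $\sum_jk_ja_j$ with integers $0\leq k_j\leq\iota_{j-1}/\iota_j-1$, and for such integers
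 \[ \sum_j\frac{k_j}{m_{a_j}}\leq\frac DM\sum_j\Big(\frac1{\iota_j}-\frac1{\iota_{j-1}}\Big)\leq\frac DM. \]

 We have $p\succeq\frac1D\sum_{i\in\sigma}m_i\,i$. By Carath\'eodory's theorem, some $x\in K(p)$ has $x_i\geq m_i/D$ for all $i\in\sigma$, and at most $D$ non-zero coordinates outside $\sigma$. Put $u_{a_j}:=\lfloor x_{a_j}\rfloor+k_j$, with the $k_j$ chosen as above so that $p-\sum_ju_{a_j}a_j=\sum_{i\in\sigma}u_i\,i$ for some integers $u_i$. Then
 \[ \sum_j\frac{|u_{a_j}-x_{a_j}|}{m_{a_j}}\leq\frac{2D}M=\frac1D. \]
 By \eqref{maxvol}, $|u_i-x_i|\leq m_i/D$ for $i\in\sigma$. Hence $u\geq0$, and $u$ is a representation of $p$.
\end{proof}

A representable point need not be deep in $A$. However, we can always pass to a face in which it becomes deep, while changing $K(p)$ very little.

\begin{lem}\label{descent}
 Let $u$ be a representation of $p$, and let $M>0$. There is a face $F$ such that $p_F:=\pi(u|_F)$ is $M$-deep in $F$, and every point of $K(p)$ is within $6DMV$, in the sup norm, of a point of $u|_{A\setminus F}+K(p_F)$.
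\end{lem}
\begin{proof}
 Start with $F=A$. It suffices to prove the following step, because the codimensions met by iterating it add up to at most $D$. Suppose that $u$ is supported on $F$, and that $p=\pi(u)$ is not $M$-deep in $F$. Then $F$ has a face $G$, of some codimension $s\geq1$, such that every $x\in K(p)$ is within $6sMV$ of a point of $K(p)$ which agrees with $u$ outside $G$.

 Choose $B$ violating the definition of depth, and put $J:=F\setminus B$ and $k:=[\Z F:\Z B]$. Thus $x(J)<Mk$ on $K(p)$. Let $x^*\in K(p)$ maximize $x(J)$. By linear programming duality, there is a linear functional $\xi$ with $\xi\geq1$ on $J$, $\xi\geq0$ on $B$, and $\xi(p)=x^*(J)$. Then $G:=\{a\in F\mid\xi(a)=0\}\subseteq B$ is a proper face of $F$, and $x^*$ is supported on $J\cup G$. Also $\cone(G)$ is a face of $\cone(B)$ of codimension $s$, so it is the intersection of at most $s$ facets of $\cone(B)$.

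 Given $x\in K(p)$, write $x-u=\sum\lambda_cc$ as in Lemma \ref{conf}. We bound the contribution of the circuits that are not supported on $G$.

 If $\supp c$ meets $J$, then $B\cap\supp c$ is independent, and extends to a basis $\sigma\subseteq B$ of the span of $F$. Lemma \ref{lever} gives $k\norm c\leq V\sum_{a\in J}|c_a|$. Summing over these circuits,
 \[ \sum\lambda_c\norm c\leq\frac Vk\sum_{a\in J}|x_a-u_a|\leq2MV. \]

 Next, let $f$ be the linear functional defining one of the chosen facets, scaled so that $f\geq0$ on $B$ and $f(\Z B)=\Z$. Let $b\in F$ maximize $|f|$, and put $H:=|f(b)|$. Since $f$ vanishes on $G$ and $\pi(u)=\pi(x^*)$,
 \begin{equation}\label{height}
  \sum_{a\in B}u_af(a)=\sum_{a\in J}(x_a^*-u_a)f(a)\leq2MkH.
 \end{equation}
 Suppose that $c$ is supported on $B$ but not on this facet. The part of $\supp c$ on the facet is independent. Extend it to a basis $\rho\subseteq B$ of the span of the facet, and put $\sigma:=\rho\cup\{b\}$. If $y\in\Z B$ has $f(y)=1$, then
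 \[ [\Z F:\Z\sigma]=H\,[\Z F:\Z\rho+\Z y]\geq Hk. \]
 Lemma \ref{lever} now gives $Hk\norm c\leq V\sum_a|c_a|f(a)=2Vf(q_c)$. Sum over these circuits, using $\sum\lambda_cc^-\leq u$ and \eqref{height}, to get $\sum\lambda_c\norm c\leq4MV$.

 Thus discarding all the circuits that are not supported on $G$ moves $x$ by at most $(2+4s)MV\leq 6sMV$. The resulting point lies in $K(p)$ by Lemma \ref{conf}(i).
\end{proof}

\begin{cor}\label{remove}
 Let $a\in A$. If $r(p)\geq1$ and $p\succeq25D^3Va$, then $r(p-a)\geq1$.
\end{cor}
\begin{proof}
 Let $u$ be a representation of $p$; we may assume that $u_a=0$. Apply Lemma \ref{descent} with $M=4D^2$, so that $6DM=24D^3$. Then some $x\in K(p_F)$ has $x_a\geq D^3V\geq2DV$. Apply Lemma \ref{conf}(ii) to $x-u|_F$ with the weights $\omega_c=c_a\leq V$. We obtain a circuit $c$ on $F$ with $c_a>0$ and $p_F\succeq2q_c$. The point $p_F-q_c\succeq p_F/2$ has a representation $u'$ by Lemma \ref{deep}. Then $u|_{A\setminus F}+u'+c^+$ is a representation of $p$ that uses $a$.
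\end{proof}

\section{Counting representations}
Say that a finite subset $X$ of an $\ell$-dimensional real affine space \emph{has order $s$} if no non-zero polynomial of degree at most $s$ vanishes on it. In that case $|X|\geq\binom{s+\ell}\ell$. The following is a form of the familiar additivity of jet separation.

\begin{lem}\label{order}
 If $X,Y\subseteq\R^\ell$ have orders $s$ and $s'$, then $X+Y$ has order $s+s'$.
\end{lem}
\begin{proof}
 Let $f\neq0$ have degree at most $s+s'$. Write the exponent of one of its monomials of top degree as $\alpha+\beta$, with $|\alpha|\leq s$ and $|\beta|\leq s'$. Since $X$ has order $s$, there are weights $\mu(x)$ on $X$ such that, for $|\gamma|\leq s$, the sum $\sum_x\mu(x)x^\gamma$ is $1$ if $\gamma=\alpha$ and $0$ otherwise. Choose weights $\nu(y)$ on $Y$ in the same way for $\beta$. Then $\sum_{x,y}\mu(x)\nu(y)f(x+y)$ is the coefficient of $x^\alpha y^\beta$ in $f(x+y)$, which is non-zero.
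\end{proof}

\begin{lem}\label{onecirc}
 Let $c$ be a circuit, and let $s\geq0$ and $n\geq sT_c+1$ be integers. There is an $\ell$-dimensional affine subspace of $\R^A$ in which the representations of $nq_c$ form a set of order $s$.
\end{lem}
\begin{proof}
 Let $F$ be the smallest face containing $Z=\supp c$. Then $q_c$ lies in the relative interior of $\cone(F)$, so $\dim K(q_c)=\ell(F)\geq\ell$. The relations $x-c^-$, for $x\in K(q_c)$, are non-negative outside $Z$. Project them to $\cL_c$ and apply Lemma \ref{trans}. We get linearly independent $w_1,\ldots,w_{\ell-1}\in\Gamma_c$, non-negative outside $Z$, with $\norm{w_k^-}_1\leq T_c$.

 Consider the affine space of points $nc^-+\sum_kY_kw_k+\theta c$. Let $\alpha\in\Z_{\geq0}^{\ell-1}$ with $|\alpha|\leq s$. On the line $Y=\alpha$ we have $L_c\geq n-|\alpha|T_c\geq s-|\alpha|+1$ by \eqref{chord}, so this line contains at least $s-|\alpha|+1$ representations of $nq_c$.

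 A non-zero polynomial of degree at most $s$ can be written as
 \[ f(Y,\theta)=\sum_{|\alpha|\leq s}g_\alpha(\theta)\prod_k\binom{Y_k}{\alpha_k},\qquad\deg g_\alpha\leq s-|\alpha|. \]
 Take $\alpha$ with $g_\alpha\neq0$ and $|\alpha|$ minimal. Then $f(\alpha,\theta)=g_\alpha(\theta)$ has at most $s-|\alpha|$ roots, so $f$ does not vanish at all the representations on that line.
\end{proof}

\begin{prop}\label{diam}
 If $1\leq r(p)<\binom{R+\ell}\ell$, then, in the sup norm,
 \[ \diam K(p)\leq\big(\sqrt{R+3D}+\sqrt{24D^3}\big)^2\,V. \]
\end{prop}
\begin{proof}
 Fix $0<\eta<1$, and apply Lemma \ref{descent} with $M=2D^2/\eta$. If $W:=\diam K(p_F)$, then $\diam K(p)\leq W+24D^3V/\eta$. By Lemma \ref{conf}(ii) with $\omega_c=\norm c$, there are at most $D$ circuits $c$ on $F$, and numbers $\lambda_c\geq0$, with
 \[ p_F\succeq\sum\lambda_cq_c,\qquad\sum\lambda_c/T_c\geq W/V. \]
 Put $n_c:=\lfloor(1-\eta)\lambda_c\rfloor$. The point $p_F-\sum n_cq_c\succeq\eta p_F$ is representable by Lemma \ref{deep}. So the representations of $p$ include a translate of $\sum_cX_c$, where $X_c$ is the set of representations of $n_cq_c$.

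 By Lemma \ref{onecirc}, or trivially if $n_c=0$, the set $X_c$ meets some $\ell$-dimensional affine subspace in a set of order
 \[ s_c:=\max\big\{0,\lfloor(n_c-1)/T_c\rfloor\big\}\geq(1-\eta)\lambda_c/T_c-3. \]
 Apply a linear map $\R^A\to\R^\ell$ that is injective on each of these subspaces. Lemma \ref{order} then gives $r(p)\geq\binom{\sum s_c+\ell}\ell$. Therefore $R>\sum s_c\geq(1-\eta)W/V-3D$, and
 \[ \diam K(p)\leq\Big(\frac{R+3D}{1-\eta}+\frac{24D^3}\eta\Big)V. \]
 Minimizing over $\eta$ finishes the proof.
\end{proof}

\section{The size and structure of \texorpdfstring{$(hA)^{(t)}$}{(hA)\^{}(t)}}
For a vertex $v$, let $r_v(p)\geq r(p)$ be the number of $x\in\Z^A$ with $\pi(x)=p$ and $x_a\geq0$ for all $a\neq v$. If $p=(y,h)$, these vectors correspond to the ways of writing $hv-y$ as a sum of non-zero elements of $v-A$. So \eqref{str} fails if and only if some $p\in\cone(A)\cap\Z^D$ of degree $h$ satisfies
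\begin{equation}\label{fail}
 r(p)<t\leq r_v(p)\qquad\text{for every vertex }v.
\end{equation}

Let $p\in\cone(A)\cap\Z^D$. We call $p$ \emph{critical} if $r_v(p)>r(p)$ for every vertex $v$. Equivalently, for each vertex $v$ there is $x^v\in\Z^A$, with $\pi(x^v)=p$, which is negative at $v$ and nowhere else. We call $p$ \emph{central} if
\[ \mu_a(p):=\min_{x\in K(p)}x_a\leq DV\qquad\text{for every }a\in A. \]
Critical points are central. Indeed, $\mu_a(p)=0$ whenever $a$ is not a vertex, and a segment from $K(p)$ to $x^v$ shows that $\mu_v(p)=0$.

\begin{lem}\label{reduce}
 Let $H\geq25D^4V$.
 \begin{enumerate}
  \item If every critical $p$ with $1\leq r(p)<t$ has $\deg p<H$, then $(hA)^{(t)}$ is structured for $h\geq H$.
  \item If every central $p$ with $1\leq r(p)<t$ has $\deg p<H$, then $|(hA)^{(t)}|$ agrees with a polynomial for $h\geq H$.
 \end{enumerate}
\end{lem}
\begin{proof}
 (i) Suppose that $p$ satisfies \eqref{fail} and $\deg p\geq H$. Then $p$ is critical. By Carath\'eodory's theorem, $p\succeq25D^3Vv$ for some vertex $v$. Since $r_v(p)\geq1$, the point $p+jv$ is representable for large $j$. Repeated use of Corollary \ref{remove} gives $r(p)\geq1$, contrary to the hypothesis.

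 (ii) Fix a triangulation of $\cH(A)$ with vertices in $A$. The relatively open cones over its simplices $\tau$, of all dimensions, partition $\cone(A)\setminus\{0\}$, so we may treat each of them separately. Let $f$ be the indicator function of the lattice points $p$ of the open cone over $\tau$ with $r(p)\geq t$. Writing $p^S:=p-\sum_{v\in S}v$, we have
 \[ \sum_pf(p)X^{\deg p}=\frac{\sum_p\gamma(p)X^{\deg p}}{(1-X)^{|\tau|}},\qquad\gamma(p):=\sum_{S\subseteq\tau}(-1)^{|S|}f(p^S). \]
 The coefficient of $X^h$ in $X^n/(1-X)^{|\tau|}$ is a polynomial in $h$ for $h>n-|\tau|$. So it suffices to show that $\gamma(p)=0$ when $\deg p\geq H+|\tau|$.

 Suppose otherwise. Write $p=\sum_{v\in\tau}\nu_vv$ with all $\nu_v>0$, and let $U:=\{v\in\tau\mid\nu_v>1\}$. Only subsets of $U$ contribute to $\gamma(p)$. For each $v\in U$, pairing $S$ with $S\cup\{v\}$ shows that
 \begin{equation}\label{jump}
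  r(p^S)\geq t>r(p^S-v)\qquad\text{for some }S\subseteq U\setminus\{v\}.
 \end{equation}
 Then $p^S$, and hence $p$, has a representation avoiding $v$. Thus $\mu_v(p)=0$ for all $v\in U$.

 Now take $v$ with $\nu_v\geq25D^3V$, take $S$ as in \eqref{jump}, and put $p':=p^S-v$. Then $\deg p'\geq H$, and $1\leq r(p')<t$ by Corollary \ref{remove}. We reach a contradiction by showing that $p'$ is central. For $a\notin U$, the expansion of $p'$ in $\tau$ gives $\mu_a(p')\leq1$. For $a\in U$, linear programming duality gives $\mu_a(p')=\xi(p')$, where $\xi$ is a vertex of the polyhedron of linear functionals with $\xi(a)\leq1$ and $\xi\leq0$ on $A\setminus\{a\}$. Such a $\xi$ is either zero or a coordinate function of a basis contained in $A$, so $|\xi|\leq V$ on $A$. As $\xi(p)\leq\mu_a(p)=0$, we get $\mu_a(p')\leq DV$.
\end{proof}

\subsection{Proof of Theorem \ref{MT2}}
Let $p$ be central, with $1\leq r(p)<t$. A vertex of $K(p)$ has at most $D$ non-zero coordinates. Each of them is at most $DV+\diam K(p)$, and their sum is $\deg p$. Since $\sqrt{3D}+\sqrt{24D^3}\leq5.8D^{3/2}$, Proposition \ref{diam} gives
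\[ \deg p\leq D\Big(D+\big(\sqrt R+5.8D^{3/2}\big)^2\Big)V<D\big(\sqrt R+6D^{3/2}\big)^2V. \]
The theorem follows from Lemma \ref{reduce}.\hfill$\square$

\subsection{The constant \texorpdfstring{$1/4$}{1/4}}
Let $u$ be a representation of $p$, and let $c$ be a circuit. Counting the representations on $u+\R c$ gives
\begin{equation}\label{trivial}
 L_c(u)\deg c\leq(r(p)+1)\,V.
\end{equation}
At a critical point we can save a factor of $4$.

\begin{prop}\label{quarter}
 If $p$ is critical, then $L_c(u)\deg c\leq\big(\tfrac14r(p)+28D^2\big)V$.
\end{prop}
\begin{proof}
 Use the notation of Subsection \ref{sslines}, and put $N:=\deg c$. By \eqref{trivial} we may assume that $N>V/4$. One of $Z^\pm$ has at most $(D+1)/2$ elements, so $T_c<4N/\norm c\leq2(D+1)\leq3D$.

 By a \emph{line} we mean a set $x+\R c$, where $x\in\Z^A$ has $\pi(x)=p$ and $x\geq0$ outside $Z$. Any two lines differ by a unique $w\in\Gamma_c$. Call them \emph{adjacent} if $\norm{w^-}_1\leq3DT_c$. We claim that, in the resulting graph, the component of $u+\R c$ contains at least $4N/V$ lines.

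 The claim implies the proposition. Indeed, since $4N/V\leq4$, at least $4N/V$ lines are within three steps of $u+\R c$. By \eqref{chord}, each of them has $L_c\geq L_c(u)-27D^2$. Hence
 \[ r(p)\geq\frac{4N}V\big(L_c(u)-27D^2-1\big). \]

 If $Z$ is not a face, then some $x\in K(q_c)$ is non-zero outside $Z$. Applying Lemma \ref{trans} to the projection of $x-c^-$, we get a non-zero $w\in\Gamma_c$ that is non-negative outside $Z$ and has $\norm{w^-}_1\leq T_c$. The lines $u+jw+\R c$, $j\geq0$, then prove the claim. So assume that $Z$ is a face.\smallskip

 \emph{Step 1: there are at least two lines.} Since $|Z|\geq3$, after replacing $c$ by $-c$ if necessary we may choose distinct $v,v'\in Z^+$. Neither is a convex combination of the other points of $Z$, so both are vertices of $\cH(A)$. The vectors $x^v$ and $x^{v'}$ given by criticality define lines, and $z:=x^v-x^{v'}$ satisfies
 \begin{equation}\label{straddle}
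  z_v\leq-1,\qquad z_{v'}\geq1.
 \end{equation}
 Thus $z\notin\R c$, and the two lines are distinct.\smallskip

 \emph{Step 2: the graph is connected.} Let $\bar a$ be the image of $a\in A\setminus Z$ in $G:=\Z^D/\Z Z$. Since $Z$ is a face, the images of these points in $G\otimes\R$ are non-zero and span a pointed cone, of dimension $n\leq D-2$. If $\beta\subseteq A\setminus Z$ maps bijectively to a basis of $G\otimes\R$, let $\kappa(\beta)$ be the index of the subgroup of $G$ that it generates. By \eqref{cramer}, $\cH(Z\cup\beta)$ has volume $\kappa(\beta)N$. So, for any family of such $\beta$ whose cones in $G\otimes\R$ have disjoint interiors,
 \begin{equation}\label{local}
  \sum_\beta\kappa(\beta)\leq V/N<4.
 \end{equation}
 If the images lie on $n'$ distinct rays, then inserting the rays one at a time gives a triangulation with at least $n'-n+1$ maximal cones. Hence $n'\leq n+2\leq D$. Given one ray, complete it to a basis using $n-1$ of the $\bar a$, and divide $G$ by those elements. The quotient is $\Z\times G_0$ with $G_0$ finite. The distinct $\bar a$ on the ray have distinct images $(j,g)$, with $j\geq1$, and \eqref{local} gives $j|G_0|\leq V/N$. So each ray carries at most $V/N$ distinct $\bar a$, and there are at most $3D$ in total.

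 Call distinct $a,a'\in A\setminus Z$ \emph{twins} if $\bar a=\bar a'$. In that case there is $w\in\Gamma_c$ that equals $\be_a-\be_{a'}$ outside $Z$. The vectors provided by Lemma \ref{trans} for $w$ are positive integer multiples of $w$, so $\norm{w^-}_1\leq T_c$. By exchanging twins, we connect every line to one whose support outside $Z$ lies in a fixed set of at most $3D$ representatives.

 Two such lines differ by a sum $\sum_k\lambda_kw_k$ as in Lemma \ref{trans}, with at most $3D$ terms. Starting from the first, add each $w_k$ exactly $\lfloor\lambda_k\rfloor$ times, one vector at a time. By conformality we stay among lines. The remaining difference $w$ has $\norm{w^-}_1\leq3DT_c$. So the graph is connected, and with Step 1 this proves the claim when $N\leq V/2$.\smallskip

 \emph{Step 3: the case $N>V/2$.} Now the sum in \eqref{local} is at most $1$, so the distinct $\bar a$ form a basis of $G$. Outside $Z$, the relation $z$ from Step 1 is therefore a conformal sum of some number $k\geq1$ of vectors $\be_a-\be_{a'}$, with $a,a'$ twins. Adding these one at a time produces $k+1$ distinct lines. We need a lower bound for $k$.

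 For $i\in Z^+$, consider the linear functional
 \[ \phi_i(w):=Nw_i+c_i\,w(Z^-), \]
 which vanishes on $c$. We show that
 \begin{equation}\label{shadow}
  |\phi_i(w)|\leq V-N
 \end{equation}
 if the relation $w$ equals $\be_a-\be_{a'}$ outside $Z$, for twins $a,a'$. Choose a set $\beta\ni a$ of representatives of the basis of $G$. Then $Q:=\cH(Z\cup\beta)$ has volume $N$. For $j\in Z^-$, the basis $\sigma_j:=(Z\cup\beta)\setminus\{j\}$ has determinant $\pm c_j$. Its $i$-th coordinate function is positive at $i$ and $j$, and vanishes on the rest of $Z\cup\beta$, so it defines a facet of $Q$. Its value at $a'$ is $\theta_j:=w_i+c_iw_j/|c_j|$. If $\theta_j<0$, then $a'$ lies beyond this facet, and the pyramid over the facet with apex $a'$ has volume $|c_j\theta_j|$. These pyramids and $Q$ have disjoint interiors, so
 \[ -\phi_i(w)=-\sum_{j\in Z^-}|c_j|\theta_j\leq V-N. \]
 Exchanging $a$ and $a'$ completes the proof of \eqref{shadow}.

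 By \eqref{straddle}, we have $\phi_v(z)\leq-N$ if $z(Z^-)\leq0$, and $\phi_{v'}(z)\geq N$ otherwise. So \eqref{shadow} gives $k(V-N)\geq N$, whence
 \[ k+1\geq\frac V{V-N}\geq\frac{4N}V.\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{MT1}}
Let $p$ be central, with $1\leq r(p)<t$. Put $\alpha:=\frac14$ if $p$ is critical, and $\alpha:=1$ otherwise. By Lemma \ref{reduce}, it suffices to prove that $\deg p<(\alpha t+200D^4)V$.

Take a representation $u$ of $p$, and apply Lemma \ref{descent} with $M=4D^2$. If $F$ supports no circuit, then $\diam K(p)\leq48D^3V$, and so $\deg p\leq D(D+48D^3)V$. Otherwise, associate to each circuit $c$ on $F$ the largest $\lambda$ such that $p_F\succeq\lambda q_c$. Let $c$ attain the maximum value $\lambda_1$. Let $\lambda_2$ be the maximum over the circuits $c'\neq\pm c$, with $\lambda_2:=0$ if there are none. If $c'$ attains $\lambda_2$, then
\[ p_F-\lfloor\lambda_1/4\rfloor q_c-\lfloor\lambda_2/4\rfloor q_{c'}\succeq p_F/2 \]
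is representable by Lemma \ref{deep}. Since $c$ and $c'$ are linearly independent, it follows that $r(p)\geq(\lfloor\lambda_1/4\rfloor+1)(\lfloor\lambda_2/4\rfloor+1)$. In all cases, therefore,
\begin{equation}\label{prod}
 \lambda_1\lambda_2\leq16t,\qquad\lambda_2\leq4\sqrt t.
\end{equation}

Write $K(p)\cap(u+\R c)=\{u+\theta c\mid\theta_0\leq\theta\leq\theta_1\}$, so that $L:=\theta_1-\theta_0=L_c(u)\leq\lambda_1$. For $x\in K(p_F)$, decompose $x-u|_F$ as in Lemma \ref{conf}. By part (ii) of that lemma, the circuits other than $\pm c$ have total coefficient at most $D\lambda_2$. Hence every $x\in K(p)$ is within
\[ E:=(24D^3+D\lambda_2)V \]
of a point $u+\theta(x)c$ with $\theta_0\leq\theta(x)\leq\theta_1$.

Let $x$ be a vertex of $K(p)$. For each of the at most $D$ elements $a\in\supp x$, compare $x$ with a point of $K(p)$ whose $a$-th coordinate is at most $DV$. This gives
\[ x_a\leq DV+2E+(\theta(x)-\theta_0)\,c_a^++(\theta_1-\theta(x))\,c_a^-. \]
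Summing over $\supp x$, we obtain
\begin{equation}\label{degree}
 \frac{\deg p}V\leq\frac{L\deg c}V+2D^2\lambda_2+49D^4.
\end{equation}
If $\lambda_2\leq128$, then by \eqref{trivial} or Proposition \ref{quarter} the first two terms on the right add up to at most $\alpha t+284D^2\leq\alpha t+71D^4$. If $\lambda_2>128$, then by \eqref{prod} they add up to at most
\[ t/8+8D^2\sqrt t\leq t/4+128D^4. \]
In both cases \eqref{degree} gives $\deg p\leq(\alpha t+177D^4)V$.\hfill$\square$

\subsection{Proof of Theorem \ref{MT3}}\label{ssMT3}
Suppose that $A$ is a bipyramid. Then some linear functional $\xi$ on $\R^D$ is positive at exactly one point $v\in A$, and negative at no more than one point $v'\in A$. These points are vertices. If $p$ were critical, then $x^v$ would give $\xi(p)<0$. But $\xi(p)\geq0$: this follows from $x^{v'}$ if $v'$ exists, and from $p\in\cone(A)$ if it does not. So \eqref{fail} never holds.

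Now suppose that $A$ is not a bipyramid. The upper bound follows from Theorem \ref{MT2}. For the lower bound, we first construct a critical point. Let $b_a$ be the orthogonal projection of $\be_a\in\R^A$ to $\cL$, and let $|b_a|$ be its Euclidean length. If $b_a=\beta b_{a'}$ with $a\neq a'$ and $\beta\geq0$, then $x\mapsto x_a-\beta x_{a'}$ factors through $\pi$, and $A$ is a bipyramid. So the $b_a$ are non-zero and point in distinct directions. Put $y:=(|b_a|)_{a\in A}$. By the strict Cauchy--Schwarz inequality, for small $\varepsilon>0$ the vector
\[ y-(1+\varepsilon)\,b_v/|b_v| \]
is negative at $v$ and positive elsewhere. Approximate $y$ by a rational vector, approximate the subtracted relations by rational relations, and clear denominators. We obtain a critical point $p_0$ with $r(p_0)\geq1$.

Let $c$ be any circuit. Each vertex lies outside the support of $c^+$ or of $c^-$, so the points
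\begin{equation}\label{pk}
 p_k:=p_0+kq_c\qquad(k\geq0)
\end{equation}
are all critical. Also $r(p_k)>k$. By \eqref{fail},
\begin{equation}\label{lower}
 h_s(A)>\deg p_k\geq k\deg c\qquad\text{for }s=r(p_k)+1.
\end{equation}

Choose $c$ on a face $F$ with $\ell(F)=\ell$. A functional that vanishes on $F$ and is positive on $A\setminus F$ shows that, in a representation of $p_k$, the coordinates outside $F$ are bounded independently of $k$. Once these are fixed, the representation is determined by $\ell$ of its coordinates in $F$, each of size $O_A(k)$. Thus $r(p_k)\ll_Ak^\ell$ for $k\geq1$, and \eqref{lower} gives $\max_{s\leq t}h_s(A)\gg_At^{1/\ell}$.\hfill$\square$

\section{Extremal families of examples}\label{secex}
The first two propositions give the lower bounds in \eqref{sup}. The first is an immediate extension of the case $t=1$, which is due to Curran--Goldmakher \cite{cg}. It applies, for instance, to $\{0,\be_1,m\be_1,\be_2,\ldots,\be_d\}\subseteq\Z^d$, which has $V=m$.

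\begin{prop}\label{ex1}
 If $|A|=d+2$ and $tV>d+2$, then $h_t^{\Kh}(A)=tV-d-1$.
\end{prop}
\begin{proof}
 There is a single circuit $c$ up to sign. The maximal minors of $A\subseteq\Z^D$ are coprime, so $\deg c=V$ by \eqref{cramer}. Every representable point has exactly one representation $x\not\geq c^+$, and $r(p)\geq t$ if and only if $p-(t-1)q_c$ is representable. Therefore
 \[ \sum_{h\geq0}|(hA)^{(t)}|X^h=\frac{X^{(t-1)V}(1-X^V)}{(1-X)^{d+2}}. \]
 This rational function has degree $tV-d-2$, which is thus the last $h$ at which its coefficients deviate from their eventual polynomial.
\end{proof}

\begin{prop}\label{ex2}
 For $d\geq2$ and $m\geq3$, define $A\subseteq\Z\times\Z^{d-1}$ by
 \[ A:=\big(\{0,1,m\}\times\{0\}\big)\cup\big(\{0,m+1\}\times\{\be_1\}\big)\cup\big(\{0,1\}\times\{\be_2,\ldots,\be_{d-1}\}\big). \]
 Then $V=2m+d-1$, and $h_t(A)>\lfloor t/2\rfloor m$ for every $t\geq6$.
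\end{prop}
\begin{proof}
 The set consists of $d$ columns over the vertices of a unimodular simplex, so $V$ is the sum of their lengths. Write $t=2k+\epsilon$ with $\epsilon\in\{0,1\}$. Put $h:=km+\epsilon$, and let $p$ be the point of degree $h$ corresponding to $(h,\be_1)$.

 A representation of $p$ uses one element of the second column, together with $h-1$ elements of the first column whose sum $n$ is $h$ or $h-m-1$. For any $n$, the possible multiplicities of $0,1,m$ are
 \[ \big(h-1-n+j(m-1),\ n-jm,\ j\big),\qquad j\in\Z. \]
 For $n=h$ these are non-negative exactly when $1\leq j\leq k$, and for $n=h-m-1$ exactly when $0\leq j\leq k-2+\epsilon$. So $r(p)=t-1$.

 It remains to see that $p$ is critical. The choices $(n,j)=(h,0)$ and $(h-m-1,-1)$ deal with the two vertices of the first column. For the second column, use the multiplicities $(-1,2)$ and $(2,-1)$ on it, with $(n,j)=(h-2m-2,0)$ and $(h+m+1,3)$ respectively. For any other column, use the multiplicities $(-1,1)$ and $(1,-1)$ on it and one copy of $(0,\be_1)$, with $(n,j)=(h-1,0)$ and $(h+1,3)$ respectively. Thus \eqref{fail} holds.
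\end{proof}

Theorem \ref{MT2} implies that $\limsup_{t\to\infty}h_t(A)/t^{1/\ell}\leq(d+1)(\ell!)^{1/\ell}V$. The next family attains this up to the factor $d+1$. It places the pattern of T\'afula's one-dimensional examples \cite[Section 4]{taf} in the interior of a simplex.

\begin{prop}\label{ex3}
 For all $d,\ell\geq2$ and $\varepsilon>0$, there are sets $A\subseteq\Z^d$ of arbitrarily large volume, with $\ell_A=\ell$, such that
 \[ \limsup_{t\to\infty}\frac{h_t(A)}{t^{1/\ell}}\geq(1-\varepsilon)(\ell!)^{1/\ell}\,V. \]
\end{prop}
\begin{proof}
 Take an integer $j>\max\{\ell,\ell/\varepsilon\}$, and put $n:=dj+1$, $m_0:=\binom{d+1}2+1$ and $m:=m_0n$. In $\R^D$, define
 \[ g:=\frac1m(n+j,\,2n+j,\,\ldots,\,dn+j,\,1),\qquad w:=\frac1n(1,\ldots,1,-d). \]
 The lattice $\Lambda:=\Z^D+\Z g$ contains $\Z^D$ with index $m$. It also contains $w$, since $w+dm_0g\in\Z^D$. Let
 \[ A:=\{\be_1,\ldots,\be_d,\,g\}\cup\{\be_D+\rho w\mid0\leq\rho<\ell\}. \]
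 These points generate $\Lambda$ and have coordinate sum $1$. Identifying $\Lambda$ with $\Z^D$ so that the coordinate sum becomes the degree, we obtain a set in dimension $d$. Its convex hull is the simplex on $\be_1,\ldots,\be_D$, so $V=m$. The other $\ell$ points are interior, so $\ell_A=\ell$.

 If $A$ were a bipyramid, a non-zero functional involving at most two of the original coordinates would vanish at both $g$ and $\be_D+w$. This is impossible, because these vectors are positive and their $D$ coordinatewise ratios
 \[ \frac{in+j}{m_0}\quad(1\leq i\leq d),\qquad\frac1{m_0(n-d)} \]
 are distinct.

 Now use \eqref{pk} with the circuit on $\{\be_1,\ldots,\be_D,g\}$, for which $q_c=mg$. A representation of $p_k$ is determined by the multiplicities of the $\ell$ points $\be_D+\rho w$. Their last coordinates exceed $1-\varepsilon$, while that of $p_k$ is $k+O_A(1)$. Hence, for $\varepsilon<1$,
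 \[ r(p_k)\leq(1+o(1))\,\frac{k^\ell}{\ell!\,(1-\varepsilon)^\ell}\qquad(k\to\infty). \]
 As $\deg c=m$, the result follows from \eqref{lower}.
\end{proof}

\begin{rem}[The constant in \eqref{taf} is special to $d=1$]\label{ex4}
 For $\ell\geq5$, let
 \[ A:=\{0,1\}^2\cup\{(j,j\ell)\mid\ell^2-\ell+2\leq j\leq\ell^2\}. \]
 The convex hull is a quadrilateral with $V=\ell^3+\ell^2$, and the remaining points are interior, so $\ell_A=\ell$. Every line misses at least three points of $A$, so $A$ is not a bipyramid. Use \eqref{pk} with the circuit of degree $2$ on $\{0,1\}^2$. A representation of $p_k$ is determined by the multiplicities of $(1,1)$ and of the $\ell-1$ points $(j,j\ell)$. Considering second coordinates, we find that
 \[ r(p_k)\leq(1+o(1))\,\frac{k^\ell}{\ell!\,(\ell^3-\ell^2)^{\ell-1}}\qquad(k\to\infty). \]
 So \eqref{lower} gives $\limsup_{t\to\infty}h_t(A)/t^{1/\ell}\geq(2-o_{\ell\to\infty}(1))\frac1eV\ell$. In the plane, the best constant in place of $1/e$ therefore lies between $2/e$ and $3/e$. We have not determined it.
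\end{rem}

\end{document}
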